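\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setenumerate{label=(\roman*),topsep=2pt,itemsep=1pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\lag}{\mathrm{U}/\mathrm{O}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BBGL}{\mathrm{B}^2\mathrm{GL}}
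\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title[Spectral equivalence of nearby Lagrangians: a short proof]{A short proof of the spectral equivalence of nearby Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asplund, Deshmukh and Pieloch proved that, over any commutative ring spectrum $R$, every closed exact Lagrangian $R$-brane in a cotangent bundle is isomorphic to an $R$-brane supported on the zero section. We give a short deduction of this theorem from the classical one over the integers. The Floer homotopy type of two closed branes is a corepresentable functor of a local system placed on the first. If $R$ is connective and the branes are isomorphic over $\pi_0R$, then the corepresenting object is a line bundle, and its identity map is the isomorphism we want. The argument needs neither the Floer homotopy type of a cotangent fiber nor obstruction theory.
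\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of results}

Fix a commutative ring spectrum $R$ and a stably polarized Liouville sector $X$. The polarization gives each Lagrangian $L\subset X$ a Gauss map $\sG_L\colon L\to\lag$. Bott periodicity and the $J$-homomorphism give a map
\[
\vartheta\colon \lag\longrightarrow \mathrm{B}^2\mathrm{O}\longrightarrow \BBGL_1(R).
\]

\begin{defn}[{\cite[Definition 1.1]{ADP}}]
An \emph{$R$-brane structure} on an exact Lagrangian $L$ consists of a grading and a null-homotopy of $\vartheta\circ\sG_L$.
\end{defn}

Asplund--Deshmukh--Pieloch \cite{ADP} construct a wrapped Donaldson--Fukaya category $\sW(X;R)$ with such branes as objects. Its morphism objects $HW(K,L;R)$ are the Cohen--Jones--Segal realizations of Floer flow categories. Our aim is a short proof of their main theorem \cite[Theorem 1.5]{ADP}, in which the cotangent bundle is polarized by its fibers.

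\begin{thm}[Section \ref{sec:nearby}]\label{thm:main}
Let $Q$ be a closed connected manifold and $L\subset T^*Q$ a closed exact Lagrangian $R$-brane, where $R$ is any commutative ring spectrum. Some $R$-brane structure on the zero section is isomorphic to $L$ in $\sW(T^*Q;R)$.
\end{thm}

The null-homotopy on a brane $K$ can be modified by an $R$-line bundle $\xi\colon K\to\BGL_1(R)$, and we write $K^\xi$ for the resulting brane. Theorem \ref{thm:main} follows from its classical counterpart \cite{FSS,Nad,Abo12a} and the next result.

\begin{thm}[Section \ref{sec:lift}]\label{thm:lift}
Suppose that $R$ is connective, and put $k=\pi_0R$. Let $K,L\subset X$ be closed $R$-branes, $\zeta$ an $Hk$-line bundle on $K$, and $a\colon K^\zeta\to L$ an isomorphism in $\sW(X;Hk)$. Then $\zeta$ lifts to an $R$-line bundle $\xi$ such that $a$ lifts to an isomorphism $K^\xi\to L$ in $\sW(X;R)$.
\end{thm}

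\begin{rem}
We know of two earlier proofs. In \cite{ADP}, Morse theory on the loop space identifies the Floer homotopy type of a cotangent fiber with $\Sigma^\infty_+\Omega Q\wedge R$. The Yoneda functor of the fiber is then lifted to structured modules over this ring, and the lift is shown to be fully faithful on nearby Lagrangians.

Porcelli--Smith \cite[Theorem 1.2]{PSb} lift quasi-isomorphisms in a bordism model of the spectral Fukaya category, so the statement of Theorem \ref{thm:lift} is in substance theirs. They build the line bundle and the isomorphism by an obstruction theory over the handles of $K$, which involves Morse--Bott moduli spaces. Here the Yoneda lemma produces both at once, and the only moduli spaces are those that enter the definition of $\sW(X;R)$.
\end{rem}

\begin{rem}
Floer theory with coefficients in path spaces goes back to Barraud--Cornea \cite{BC}; see also \cite{Abo12b,BDHO}. Its spectral form appears in \cite{ADP,PSa,PSb,HO}, and our corepresenting object is dual to the module $HW(\Omega Q,L)$ of \cite{ADP}. Proposition \ref{prop:self} is a version of the fact that a Morse flow category presents the constant local system, for which see \cite[Section 3.7]{ADP} and \cite{HO}. We prove it by the good cover induction familiar from \cite[Section 5]{BT}. Passing from homology to spectra by Whitehead's theorem is the method of \cite{AK16,ADP}.
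\end{rem}

\begin{rem}
From \cite{ADP} we take only the construction of the category in which the theorem is stated. Sections \ref{sec:background} and \ref{sec:floer} list the features of that construction that we need. We use none of the computations of Morse or Floer homotopy types in \cite{ADP}, and nothing from its Sections 9--12 or Appendices C and D. The remaining inputs are classical Floer cohomology and Theorem \ref{thm:classical}.
\end{rem}

\subsection{Sketch of the proof of the main theorem}
We describe the proof of Theorem \ref{thm:lift}. The Floer homotopy type $HW(K,L;E)$ makes sense for any local system $E$ of $R$-modules on $K$, and for a line bundle $\xi$ it is $HW(K^\xi,L;R)$. It is a finite extension of shifted fibers of $E$. Hence there is a local system $M$ such that
\[
HW(K,L;E)\simeq F(M,E)
\]
naturally in $E$, where $F$ denotes the mapping spectrum. If $M$ is a line bundle, then $\mathrm{id}_M$ is a morphism $K^M\to L$.

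Both the claim that $M$ is a line bundle and the claim that this morphism is invertible can be checked over $k$. There the isomorphism $a$ lets us replace $L$ by a brane supported on $K$, which leaves a question in Morse theory. We choose a Morse function whose gradient points out of each ball of a good cover. The Mayer--Vietoris sequence then reduces the question to the fact that a convex set has the cohomology of a point.

\subsection{Outline}
Section \ref{sec:background} recalls realizations of flow categories and proves corepresentability. Section \ref{sec:floer} sets up local coefficients in Floer theory, and Section \ref{sec:self} contains the Mayer--Vietoris argument. We prove Theorem \ref{thm:lift} in Section \ref{sec:lift} and Theorem \ref{thm:main} in Section \ref{sec:nearby}. Appendix \ref{sec:whitehead} proves the Whitehead lemma that we use.

\section{Background on local systems and flow categories}\label{sec:background}

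\subsection{Local systems}
\begin{notn}
Smash products and mapping spectra are derived throughout.
\begin{enumerate}
\item $Y$ is a manifold, and $\sP Y$ is its topological category of Moore paths.
\item $\Loc(Y;R)$ is the stable $\infty$-category of local systems of $R$-modules on $Y$, modeled by continuous functors from $\sP Y$ to $R$-modules.
\item $\un R$ is the constant local system, and $\Gamma(Y;E)\coloneqq F(\un R,E)$.
\item A local system is \emph{bounded below} if its fibers are all $m$-connective for some $m\in\IZ$. It is a \emph{line bundle} if its fibers are equivalent to $R$. Line bundles are classified by maps $Y\to\BGL_1(R)$, see \cite{ABGHR}.
\item For a discrete commutative ring $k$, a local system in $\Loc(Y;Hk)$ is \emph{ordinary} if its fibers have homotopy only in degree $0$.
\end{enumerate}
\end{notn}

For $y\in Y$, let $P_y$ be the local system $y'\mapsto R\wedge\Sigma^\infty_+\sP Y(y,y')$. It satisfies $F(P_y,E)\simeq E_y$.

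Let $\Phi$ be an exact functor from $\Loc(Y;R)$ to spectra. By the Yoneda lemma and \cite[Corollary 1.4.2.23]{Lur}, homotopy classes of natural transformations $F(M,-)\to\Phi$ correspond to elements of $\pi_0\Phi(M)$. In particular, a class $e\in\pi_0\Phi(\un R)$ gives
\[
\theta_e\colon\Gamma(Y;E)\longrightarrow\Phi(E),\qquad s\longmapsto\Phi(s)(e).
\]
For any natural transformation $T\colon\Phi\to\Phi'$ of exact functors,
\begin{equation}\label{eq:theta}
T\circ\theta_e\simeq\theta_{T(e)}.
\end{equation}

\subsection{Realization with local coefficients}
Let $\sM$ be a flow category with finitely many objects and grading function $\mu$. The morphism space $\sM(x,y)$ is a compact manifold with corners of dimension $\mu(x)-\mu(y)-1$, with index bundle $I=T\sM(x,y)\oplus\un\IR$. An \emph{$R$-module system} $Z$ on $\sM$ consists of $R$-modules $Z(x)$ and associative maps
\[
Z(x)\wedge\sM(x,y)^{-I}\longrightarrow Z(y).
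\]
An $R$-orientation of $\sM$ defines such a system $\fo$. We include the degree shift in it, so that $\fo(x)\simeq\Sigma^{\mu(x)}R$.

The realization $|Z|$ is a bar construction on the modules $\bigvee_{\mu(x)=m}Z(x)$, see \cite{CJS} and \cite[Section 3]{ADP}. We use it only through the following standard features.
\begin{enumerate}[label=(R\arabic*)]
\item $|Z|$ is a continuous functor of $Z$. It preserves objectwise equivalences and cofiber sequences, and it commutes with change of rings. If $Z$ is supported in a single degree, then $|Z|\simeq\bigvee_xZ(x)$.
\end{enumerate}
Morphisms lower $\mu$, so the objects of degree at most $m$ carry a subsystem of $Z$. By (R1), $|Z|$ therefore has a natural finite filtration with quotients $\bigvee_{\mu(x)=m}Z(x)$.
\begin{enumerate}[label=(R\arabic*),start=2]
\item A flow multimodule over which the module systems extend induces a filtered map of realizations, naturally in the systems.
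\item The first differential of the filtration, and the associated graded of the maps in (R2), are sums of contributions from the points of the zero-dimensional moduli spaces.
\end{enumerate}

\begin{defn}[Cf.\ {\cite[Section 2.9]{ADP}}]\label{def:coeff}
A \emph{flow category over $Y$} is an $R$-oriented flow category $\sM$ as above with a continuous functor $\sM\to\sP Y$. For $E\in\Loc(Y;R)$, let $|\sM;E|$ be the realization of the system
\[
x\longmapsto E_x\wedge_R\fo(x).
\]
Here $E_x$ is the fiber over the image of $x$. The structure maps are those of $\fo$, combined with parallel transport in $E$ by means of the Thom diagonal $\sM(x,y)^{-I}\to\sM(x,y)_+\wedge\sM(x,y)^{-I}$.
\end{defn}

\begin{prop}\label{prop:corep}
Let $R$ be connective and $\sM$ a flow category over $Y$. There is a bounded below $M\in\Loc(Y;R)$ with a natural equivalence $|\sM;E|\simeq F(M,E)$.
\end{prop}
\begin{proof}
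Let $\Phi_m(E)$ be the $m$-th stage of the filtration of $|\sM;E|$. Each $\Phi_m$ is exact by (R1), and
\[
\Phi_m(E)/\Phi_{m-1}(E)\simeq\bigvee_{\mu(x)=m}\Sigma^mE_x\simeq F(C_m,E),\qquad C_m\coloneqq\bigvee_{\mu(x)=m}\Sigma^{-m}P_x.
\]
The local system $C_m$ is bounded below because $R$ is connective.

For small $m$ we have $\Phi_m\simeq0$. Suppose that $\Phi_{m-1}\simeq F(M',-)$ with $M'$ bounded below. Then $\Phi_m$ is the fiber of the connecting transformation $F(C_m,-)\to F(\Sigma^{-1}M',-)$. By the Yoneda lemma, this transformation comes from a map $\Sigma^{-1}M'\to C_m$. The cofiber of that map is bounded below and corepresents $\Phi_m$. The filtration is finite, so we are done by induction.
\end{proof}

\section{Floer homotopy types with local coefficients}\label{sec:floer}

\begin{notn}
In this section $K$, $L$ and $L'$ are closed $R$-branes in $X$, and regular Floer data have been chosen.
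\end{notn}

\subsection{Operations}
The spectrum $HW(K,L;R)$ is the realization of an $R$-oriented flow category $\mathcal{CW}(K,L)$, see \cite[Section 8]{ADP}. Its objects are the finitely many Hamiltonian chords $x$ from $K$ to $L$, graded by minus the Maslov index. Its morphisms are broken Floer strips, directed from input to output.

Restrict each strip to its boundary arc $\IR\times\{0\}$, and parametrize the resulting path in $K$ by arc length, as in \cite{BC,Abo12b}. This makes $\mathcal{CW}(K,L)$ a flow category over $K$, with $x$ lying over $x(0)$. Define
\[
HW(K,L;E)\coloneqq|\mathcal{CW}(K,L);E|,\qquad E\in\Loc(K;R).
\]

In a Floer triangle, the boundary arc labeled by the first brane $K$ runs from the first input to the output. After undoing any Liouville rescaling in the Floer data, it is a path in $K$. These paths concatenate when strips break off, so parallel transport along them extends the module systems over the triangle multimodule. By (R2) we obtain maps
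\begin{equation}\label{eq:product}
HW(K,L;E)\wedge_RHW(L,L';R)\longrightarrow HW(K,L';E)
\end{equation}
that are natural in $E$. For $E=\un R$ this is the composition in $\sW(X;R)$. In the same way, continuation strips give maps between different choices of Floer data, naturally in $E$.

A map $R\to R'$ of commutative ring spectra turns $R$-branes into $R'$-branes. It leaves the moduli spaces unchanged and applies $-\wedge_RR'$ to all orientations. Thus
\begin{equation}\label{eq:basechange}
HW(K,L;R')\simeq HW(K,L;R)\wedge_RR',
\end{equation}
compatibly with products and units. For $E\in\Loc(K;R')$, the spectrum $HW(K,L;E)$ is the same whether we regard the branes over $R$ or over $R'$.

\subsection{Discrete coefficients}
Let $R=Hk$ for a discrete ring $k$, and let $V$ be an ordinary local system on $K$. The line $\fo(x)$ is now the usual orientation line of a capping operator. The $m$-th filtration quotient of $HW(K,L;V)$ has homotopy only in degree $m$. By (R3), then,
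\[
\pi_{-i}HW(K,L;V)=HF^i(K,L;V)
\]
is classical Floer cohomology with coefficients in $V$, with its classical products, units and continuation maps. We need two classical facts.
\begin{enumerate}[label=(C\arabic*)]
\item The products are associative and unital, and continuation maps are isomorphisms that preserve the unit. Hence the product with an isomorphism $L\to L'$ is an isomorphism $HF^*(K,L;V)\to HF^*(K,L';V)$. See \cite{Sei}, and \cite[Section 2]{Abo12a} and \cite[Section 3]{AK18} for local coefficients.
\item Let $(f,g)$ be a Morse--Smale pair on $K$, with $g$ Euclidean in Morse charts. There are regular Floer data for $(K,K)$ whose chords are the critical points of $f$, and for which restriction to $\IR\times\{0\}$ identifies strips with ascending gradient lines \cite[Theorem 2]{Flo}. The Floer complex is then the Morse cochain complex, signs included, and the unit is the sum of the local minima (cf.\ \cite[(12e)]{Sei} and \cite[Remark 6.1]{Abo12b}).
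\end{enumerate}

\subsection{Twisted brane structures}
An $R$-line bundle $\xi$ on $K$ is a family of loops in $\BBGL_1(R)$. We define $K^\xi$ by concatenating these loops with the null-homotopy of $\vartheta\circ\sG_K$, and keeping the grading. Of the two possible directions of concatenation, we use the one for which $\xi$ rather than $\xi^{-1}$ appears below.

\begin{lem}\label{lem:twist}
There is an equivalence $HW(K^\xi,L;E)\simeq HW(K,L;\xi\wedge_RE)$ that is natural in $E$ and compatible with change of rings.
\end{lem}
\begin{proof}
We restate the definition of the orientation \cite[Section 7]{ADP} so as to display its dependence on the brane structures. Degree shifts depend only on the gradings and are suppressed.

A cap $c$ at a chord $x$ is a Cauchy--Riemann operator on a once-punctured disk, asymptotic to the operator of $x$. Let $\sV(c)$ be the $R$-line of its index. The boundary condition of $c$ is a path in $\lag$ between $\sG_K(x(0))$ and $\sG_L(x(1))$. Apply $\vartheta$ to this path and close it up with the two null-homotopies. The result is a loop in $\BBGL_1(R)$, that is, an $R$-line $\ell(c)$.

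The map $\Omega\vartheta$ sends a loop of boundary conditions on a disk to the $R$-line of its index. Gluing on a fixed opposite cap therefore identifies the line bundle $\ell(c)\wedge_R\sV(c)^{-1}$, over the space of caps at $x$, with a constant one. Its fiber is $\fo(x)$. This agrees with \cite{ADP}, where each cap carries a lift of its boundary path to the homotopy fiber of $\vartheta$, since such a lift is a trivialization of $\ell(c)$.

Now glue to $c$ a strip $u$ from $x$ to $y$. This adds $I(u)$ to the index, and the null-homotopies along the two boundary arcs of $u$ identify $\ell(c\#u)$ with $\ell(c)$. The resulting equivalence $\fo(x)\simeq I(u)_R\wedge_R\fo(y)$ is the orientation.

Replacing $K$ by $K^\xi$ changes neither the caps nor their indices, and it inserts the loop $\xi_{x(0)}$ into $\ell(c)$. So $\fo(x)$ becomes $\xi_{x(0)}\wedge_R\fo(x)$. The identification of $\ell(c\#u)$ with $\ell(c)$ is multiplied by the parallel transport of $\xi$ along $u|_{\IR\times\{0\}}$. This holds in families of strips and respects concatenation. The orientation for $(K^\xi,L)$ thus gives the system of Definition \ref{def:coeff} for $(K,L)$ with coefficients in $\xi$. Smash both systems with $E$ and realize.
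\end{proof}

The same description applies to triangles and to the second brane. For $R=Hk$, it shows that $K^\zeta$ is a brane with a rank one local system in the classical sense.

\section{The Floer homotopy type of a brane with itself}\label{sec:self}

\begin{notn}
In this section $k$ is a discrete commutative ring, $K\subset X$ is a closed $Hk$-brane, and $\eta\in\pi_0HW(K,K;Hk)$ is its unit.
\end{notn}

\begin{lem}\label{lem:cover}
There are an open cover $U_1,\dots,U_N$ of $K$ and a pair $(f,g)$ as in \textup{(C2)} with the following properties.
\begin{enumerate}
\item The $\partial U_i$ are smooth hypersurfaces in general position, and every nonempty intersection of the $U_i$ is contractible.
\item The gradient $\nabla f$ points strictly out of $U_i$ along $\partial U_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Cover $K$ by small convex balls for an auxiliary metric. By Sard's theorem, (i) holds for generic radii. Write $U_i=\{r_i<0\}$, where $r_i$ is smooth and has $0$ as a regular value, and put $S=\bigcup_i\partial U_i$.

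By general position and a partition of unity, there is a vector field $v$ with $dr_i(v)>0$ on $\partial U_i$ for every $i$. The same inequality holds on $\{|r_i|\leq\delta\}$ for some $\delta>0$. Choose a nondecreasing function $\chi$ such that $\chi'(0)>0$ and $\chi'$ is supported in $[-\delta,\delta]$. Then $f_0=\sum_i\chi(r_i)$ satisfies $df_0(v)>0$ on $S$. So does a nearby Morse function $f$.

Since $df(v)>0$ near $S$, we can choose $g$ with $\nabla f=v$ there, and Euclidean in Morse charts. Condition (ii) then holds. It is an open condition, so it survives a perturbation of $g$ away from the critical points that makes $(f,g)$ Morse--Smale.
\end{proof}

\begin{prop}\label{prop:self}
For every ordinary local system $V$ on $K$, the map
\[
\theta_\eta\colon\Gamma(K;V)\longrightarrow HW(K,K;V)
\]
is an equivalence.
\end{prop}
\begin{proof}
By (C1) and \eqref{eq:theta}, applied to continuation maps, we may use any Floer data. Take the data that (C2) provides for the pair in Lemma \ref{lem:cover}, and let $\sM$ be the flow category.

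Call a nonempty intersection of the $U_i$ a \emph{basic set}, and let $U$ be a union of basic sets. No critical point lies on $\partial U$, and no ascending gradient line enters $U$. So a broken gradient line that ends in $U$ lies entirely in $U$. The critical points in $U$ therefore span a flow category $\sM_U$ over $U$, and the remaining critical points carry a subsystem of any module system on $\sM$. Put $\Phi_U(E)=|\sM_U;E|$ for $E\in\Loc(U;Hk)$. Passing to quotient systems gives restriction maps
\[
\Phi_{U'}(E)\longrightarrow\Phi_U(E|_U),\qquad U\subset U',
\]
which are natural in $E$ and compatible with composition of inclusions.

Let $\eta_U\in\pi_0\Phi_U(\un{Hk})$ be the restriction of $\eta$, and consider
\[
\theta_U\coloneqq\theta_{\eta_U}\colon\Gamma(U;V)\longrightarrow\Phi_U(V).
\]
Evaluation of sections induces a pairing $\Gamma(U;V)\wedge\Phi_U(\un{Hk})\to\Phi_U(V)$, and $\theta_U$ is obtained by inserting $\eta_U$ into it. Hence $\theta_U$ is natural in $U$. We show that it is an equivalence for every $U$; the case $U=K$ is the proposition.

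First let $U$ be basic. By (C2) and (R3), the homotopy groups of $\Phi_U(V)$ are computed by the Morse cochain complex of $f|_U$ with coefficients in $V$. The closure of $U$ is a compact manifold with corners, and $\nabla f$ points outwards along each face. This complex therefore computes $H^*(U;V)$. As $U$ is contractible, both sides of $\theta_U$ are concentrated in degree $0$. There $\theta_U$ sends a section $s$ of $V|_U$ to the cocycle with value $s(x)$ at each local minimum $x\in U$. This is the usual isomorphism between $H^0(U;V)$ and Morse cohomology.

Next, for two unions $U,U'$ of basic sets, the square
\[
\begin{array}{ccc}
\Phi_{U\cup U'}(V)&\longrightarrow&\Phi_U(V)\\
\big\downarrow&&\big\downarrow\\
\Phi_{U'}(V)&\longrightarrow&\Phi_{U\cap U'}(V)
\end{array}
\]
is homotopy cartesian. Indeed, by (R1) this can be checked at one critical point $x$ at a time. Each corner is then $V_x\wedge_{Hk}\fo(x)$ or zero, according to whether its open set contains $x$, and every such square is cartesian. The corresponding square for $\Gamma(-;V)$ is cartesian by the Mayer--Vietoris theorem. So $\theta_{U\cup U'}$ is an equivalence whenever $\theta_U$, $\theta_{U'}$ and $\theta_{U\cap U'}$ are.

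Finally, if $U$ is a union of $m$ basic sets and $U'$ is basic, then $U\cap U'$ is a union of at most $m$ basic sets. Both sides vanish on the empty set, so induction on $m$ completes the proof.
\end{proof}

\begin{rem}
It is classical that the two sides have isomorphic homotopy groups. The point of Proposition \ref{prop:self} is that an isomorphism is induced by $\theta_\eta$, which is natural on all of $\Loc(K;Hk)$. This is how the proof controls the higher-dimensional moduli spaces without computing them.
\end{rem}

\section{Lifting isomorphisms}\label{sec:lift}

\begin{notn}
Let $R$, $k$, $K$, $L$, $\zeta$ and $a$ be as in Theorem \ref{thm:lift}.
\begin{enumerate}
\item $M\in\Loc(K;R)$ is a bounded below local system corepresenting $HW(K,L;-)$, as provided by Proposition \ref{prop:corep}.
\item $M_k\coloneqq M\wedge_RHk$, and $\otimes$ denotes the smash product over $Hk$.
\end{enumerate}
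\end{notn}

By Lemma \ref{lem:twist} and change of rings, there is a natural equivalence
\begin{equation}\label{eq:key}
HW(K^\zeta,L;E)\simeq F(M_k,\zeta\otimes E),\qquad E\in\Loc(K;Hk),
\end{equation}
where the mapping spectrum is taken over $Hk$. For $E=\un{Hk}$, it turns $a$ into a map $\bar a\colon M_k\to\zeta$.

\begin{lem}\label{lem:line}
The map $\bar a$ is an equivalence, and $M$ is an $R$-line bundle.
\end{lem}
\begin{proof}
By \eqref{eq:product}, the product with $a$ is a natural transformation
\[
HW(K^\zeta,K^\zeta;-)\longrightarrow HW(K^\zeta,L;-),
\]
and it sends the unit $\eta$ of $K^\zeta$ to $a$. By \eqref{eq:theta}, $\theta_a$ is therefore the composite
\[
\Gamma(K;V)\xrightarrow{\ \theta_\eta\ }HW(K^\zeta,K^\zeta;V)\longrightarrow HW(K^\zeta,L;V).
\]
For ordinary $V$, the first map is an equivalence by Proposition \ref{prop:self}, and the second by (C1).

Since \eqref{eq:key} is natural, it identifies $\theta_a$ with precomposition by $\bar a$,
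\[
\Gamma(K;V)\simeq F(\zeta,\zeta\otimes V)\longrightarrow F(M_k,\zeta\otimes V).
\]
Every ordinary local system has the form $\zeta\otimes V$. Thus the cofiber $C$ of $\bar a$ satisfies $F(C,W)\simeq0$ for all ordinary $W$. It is bounded below, so it vanishes by Lemma \ref{lem:whitehead}(iii).

Each fiber of $M$ is now a bounded below $R$-module whose smash product with $Hk$ is $Hk$. By Lemma \ref{lem:whitehead}(ii), it is equivalent to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Put $\xi=M$. By Lemma \ref{lem:line} this is a line bundle, and $\bar a$ identifies $\xi\wedge_RHk$ with $\zeta$. By Lemma \ref{lem:twist},
\[
HW(K^\xi,L;R)\simeq HW(K,L;M)\simeq F(M,M).
\]
Let $\alpha\colon K^\xi\to L$ be the morphism corresponding to $\mathrm{id}_M$. Its reduction over $k$ corresponds to the identity of $M_k$. Identifying the target $M_k$ with $\zeta$ turns this identity into $\bar a$. Hence $\alpha$ lifts $a$.

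For $T\in\{K^\xi,L\}$, consider composition with $\alpha$,
\[
HW(T,K^\xi;R)\longrightarrow HW(T,L;R).
\]
Both modules are finite extensions of shifts of $R$, so they are bounded below. By \eqref{eq:basechange}, after smashing with $Hk$ the map is composition with the isomorphism $a$. Its cofiber therefore vanishes by Lemma \ref{lem:whitehead}(i), and the map is an equivalence.

Surjectivity on $\pi_0$ for $T=L$ gives $\beta\colon L\to K^\xi$ with $\alpha\circ\beta=1$. Then $\alpha\circ(\beta\circ\alpha)=\alpha$, and injectivity for $T=K^\xi$ gives $\beta\circ\alpha=1$.
\end{proof}

\section{Nearby Lagrangians are twists of the zero section}\label{sec:nearby}

\begin{notn}
\begin{enumerate}
\item $Q$ is a closed connected manifold. The zero section carries the canonical null-homotopy of its Gauss map.
\item $L\subset T^*Q$ is a closed connected graded exact Lagrangian.\footnote{Connectedness is automatic. By Lemma \ref{lem:discrete} with $k=\IZ/2$, any two components would have nonzero Floer cohomology, and so would intersect.}
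\end{enumerate}
\end{notn}

The classical input is due to Abouzaid, building on \cite{FSS,Nad}.

\begin{thm}[{\cite[Corollary 1.2 and Lemma C.1]{Abo12a}}]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item The inclusion $L\to T^*Q$ is a homotopy equivalence.
\item Suppose that $Q$ is oriented, and give $L$ a spin structure relative to $w_2(Q)$. Then $L$ is isomorphic, in the Fukaya category over $\IZ$, to the zero section with some grading and some rank one local system.
\end{enumerate}
\end{thm}

We need (ii) for arbitrary rings and for bases that may be nonorientable. This extension is known (see \cite[Section 1]{AK18}), but we include the deduction.

\begin{lem}\label{lem:discrete}
Let $k$ be a commutative ring, and give $L$ any $Hk$-brane structure. There are a grading on $Q$ and an $Hk$-line bundle $\zeta$ such that $Q^\zeta\cong L$ in $\sW(T^*Q;Hk)$.
\end{lem}
\begin{proof}
Stiefel--Whitney classes of closed manifolds are homotopy invariants. By Theorem \ref{thm:classical}(i), $L$ is thus relatively pin, so it has an $H\IZ$-brane structure $L_0$ with the given grading. The given structure is the base change of $L_0$, twisted by a rank one local system $\nu$ of $k$-modules. By (i) again, $\nu$ extends over $T^*Q$. Twisting all branes by $\nu$ changes no Floer complex or product, because $\nu$ has trivial holonomy around the boundary of any disk. An isomorphism $Q^\zeta\cong L_0$ over $\IZ$ therefore gives $Q^{\zeta\otimes\nu}\cong L$ over $k$.

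So assume that $k=\IZ$. For orientable $Q$, we are done by Theorem \ref{thm:classical}(ii). Otherwise let $\wt Q$ be the orientation cover, with deck involution $\tau$, and pull back the branes and Floer data to $T^*\wt Q$. The preimage $\wt L$ is connected by (i). After regrading $Q$, part (ii) gives an isomorphism $\tilde a\colon\wt Q^{\tilde\zeta}\to\wt L$.

The composite $\varphi=\tilde a^{-1}\circ\tau^*\tilde a$ is an isomorphism between two twists of $\wt Q$, hence an isomorphism between the local systems $\tau^*\tilde\zeta$ and $\tilde\zeta$. It satisfies $\varphi\circ\tau^*\varphi=1$. So $\tilde\zeta$ descends to a local system $\zeta$ on $Q$, and $\tilde a$ is $\tau$-invariant for this descent datum.

For $A,B\in\{Q^\zeta,L\}$, the complex $CF^*(A,B)$ consists of the invariants in $CF^*(\wt A,\wt B)$. The latter is a bounded complex of free $\IZ[\IZ/2]$-modules. Its cohomology is $H^*(\wt Q;\IZ)$, which vanishes in negative degrees. The Cartan--Leray spectral sequence then shows that pullback identifies $HF^0(A,B)$ with $HF^0(\wt A,\wt B)^\tau$. Pullback preserves products and units, so $\tilde a$ and $\tilde a^{-1}$ descend to mutually inverse morphisms.
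\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The connective cover $R_{\geq0}\to R$ induces an equivalence on $\BBGL_1$, so the brane structure on $L$ comes from $R_{\geq0}$. Change of rings carries isomorphisms to isomorphisms by \eqref{eq:basechange}. We may therefore assume that $R$ is connective.

Let $k=\pi_0R$. Lemma \ref{lem:discrete} gives a grading on $Q$ and an isomorphism $Q^\zeta\cong L$ over $Hk$. Theorem \ref{thm:lift}, with $K=Q$, lifts it to an isomorphism $Q^\xi\cong L$ in $\sW(T^*Q;R)$.
\end{proof}

\appendix
\section{A Whitehead lemma}\label{sec:whitehead}

\begin{lem}\label{lem:whitehead}
Let $R$ be connective with $k=\pi_0R$, and let $N$ be a bounded below $R$-module.
\begin{enumerate}
\item If $N\wedge_RHk\simeq0$, then $N\simeq0$.
\item If $N\wedge_RHk\simeq Hk$, then $N\simeq R$.
\item If $C\in\Loc(Y;Hk)$ is bounded below and $F(C,V)\simeq0$ for every ordinary $V$, then $C\simeq0$.
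\end{enumerate}
\end{lem}
\begin{proof}
The fiber of $R\to Hk$ is $1$-connective. So if $N$ is $m$-connective, the map $N\to N\wedge_RHk$ is an isomorphism on $\pi_m$. Taking $m$ to be the lowest degree in which $N$ has homotopy proves (i).

In (ii), the same observation shows that $N$ is connective with $\pi_0N\cong k$. A generator defines a map $R\to N$, and its cofiber vanishes by (i).

For (iii), suppose that $C\not\simeq0$, and let $V=\pi_mC$ be its lowest nonzero local system of homotopy groups. The truncation $C\to\Sigma^mV$ is the identity on $\pi_m$. It is thus a nonzero element of $\pi_{-m}F(C,V)$, a contradiction.
\end{proof}

\end{document}
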